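\documentclass[12pt]{article}

\usepackage[margin=2.4cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{introtheo}{Theorem}[section]
\newtheorem{introcor}[introtheo]{Corollary}
\newtheorem{theo}{Theorem}[subsection]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}

\def\leq{\leqslant}
\def\geq{\geqslant}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\C{\mathbb{C}}
\def\F{\mathbb{F}}
\def\O{\mathcal{O}}
\def\frS{\mathfrak{S}}
\def\m{\mathfrak{m}}
\def\calC{\mathcal{C}}
\def\calT{\mathcal{T}}
\def\dR{\mathrm{dR}}
\def\et{\text{\'et}}
\def\Pf{\mathrm{Pf}}
\def\Hom{\mathrm{Hom}}
\def\Ext{\mathrm{Ext}}

\title{Good reduction of hyperk\"ahler varieties\\ in small ramification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $K$ be a complete discretely valued field of mixed characteristic
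$(0,p)$ and absolute ramification index $e$, and let $X$ be a smooth proper
$\O_K$-scheme with hyperk\"ahler generic fibre. We exclude finitely many
primes, which are read off from the Beauville--Bogomolov form and the Fujiki
constant. We prove that the special fibre is symplectic if $e<p-1$. If
$2e<p-1$ and the third cohomology group of the generic fibre has no
$p$-torsion, we prove that the special fibre is unobstructed, so that it
lifts to the Witt vectors.

As a consequence, a variety of $K3^{[n]}$ type has the same Hodge numbers
as each of its smooth reductions when $p>2\max(n,e)+1$.
\end{abstract}

\tableofcontents

\section{Introduction}

In all that follows, $p$ is an odd prime, $k$ is an algebraically closed
field of characteristic $p$, and $W=W(k)$. We fix an extension $K$ of
$W[1/p]$ of finite degree $e$, with ring of integers $\O_K$, a uniformizer
$\pi$ of $K$, and its Eisenstein polynomial $E=E(u)\in W[u]$. We write $\bar
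K$ for an algebraic closure of $K$, $C$ for its completion, and $G_K$ for
the Galois group of $\bar K/K$.

\medskip

A smooth projective variety $X_K$ over $K$ is \emph{hyperk\"ahler} if
$X_{\bar K}$ is connected and simply connected and $H^0(X_K,\Omega^2)$ is
spanned by a symplectic form. Here and below, \emph{symplectic} means
closed and everywhere nondegenerate. Let $2n$ be the dimension of $X_K$ and
$b$ its second Betti number. Choose a complex model of $X_{\bar K}$. Its
group $H^2(\cdot,\Z)$ carries the Beauville--Bogomolov form $q$, and
there is a rational number $c>0$ such that
\begin{equation}
\label{eq:fujiki}
\int \alpha_1\cdots\alpha_{2n}
= c\sum_{P}\ \prod_{\{i,j\}\in P} q(\alpha_i,\alpha_j),
\end{equation}
where $P$ runs over the partitions of $\{1,\ldots,2n\}$ into pairs (see
\cite{beauville}, \cite{fujiki}). We call $p$ \emph{admissible} if $c$ and
the discriminant of $q$ are $p$-adic units. For the known deformation types
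with $n\geq 2$, the condition on the odd prime $p$ is the following (see
\cite{rapagnetta}):
$$\begin{array}{c|cccc}
\text{type} & K3^{[n]} & \mathrm{Kum}_n & \mathrm{OG}6 & \mathrm{OG}10\\
\hline
\text{condition} & p\nmid n-1 & p\nmid n+1 & \text{none} & p\neq 3
\end{array}$$

\medskip

This article deals with the following problem. Let $X$ be a smooth proper
$\O_K$-scheme with hyperk\"ahler generic fibre. Is the special fibre $X_k$
symplectic, is it unobstructed, and does it have the Hodge numbers of $X_K$?
For $K3$ surfaces the answers are positive by work of Rudakov--Shafarevich
and Deligne (see \cite{deligne-k3}). In higher dimension, these properties
underlie the study of hyperk\"ahler varieties in characteristic $p$ by
Charles \cite{charles}, Fu--Li \cite{fu-li} and Yang \cite{yang}. They are
obtained there from hypotheses on the Hodge or de Rham cohomology of the
special fibre, or by discarding a finite set of primes which depends on the
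family. The unobstructedness theorems of Ekedahl--Shepherd-Barron
\cite{esb} and Brantner--Taelman \cite{bt} also start from cohomological
hypotheses in characteristic $p$. Our results need hypotheses on the generic
fibre and on $e$ only.

\begin{introtheo}
\label{th:sympl}
Let $X$ be a smooth proper $\O_K$-scheme with hyperk\"ahler generic fibre,
and suppose that $p$ is admissible. If $e<p-1$, a generator of
$H^0(X,\Omega^2_{X/\O_K})$ restricts to a symplectic form on $X_k$.

The same holds for arbitrary $e$ if $H^1_\dR(X_k)=0$.
\end{introtheo}

\begin{introtheo}
\label{th:def}
Let $X$ and $p$ be as above. Suppose that $2e<p-1$ and that
$H^3_\et(X_{\bar K},\Z_p)$ is torsion free. Then the deformation functor of
$X_k$ is pro-represented by $W[[t_1,\ldots,t_{b-2}]]$. In particular, $X_k$
lifts to a smooth proper formal scheme over $W$. Moreover, $X_k$ and $X_K$
have the same Hodge numbers $h^{i,j}$ for $i+j\leq 2$.

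The same conclusions hold, with no assumption on $e$ or on $H^3_\et$, if
$\dim_k H^2_\dR(X_k)=b$.
\end{introtheo}

\noindent
Neither statement requires $p$ to be larger than the dimension. The second
one depends on the symplectic structure: when $e\geq 2$, a variety which
lifts to $\O_K$ need not lift to $W/p^2$, and its Hodge--de Rham spectral
sequence need not degenerate (see \cite{lang}).

\medskip

When $p$ exceeds the dimension, the unramified lift controls the
cohomology in all degrees, including the degrees $i$ with $ei\geq p-1$,
which the torsion comparison theorems over $\O_K$ do not reach.

\begin{introtheo}
\label{th:hodge}
Under either set of hypotheses of Theorem \ref{th:def}, suppose in addition
that $p>2n+1$ and that $H^*_\et(X_{\bar K},\Z_p)$ is torsion free. Then
$h^{i,j}(X_k)=h^{i,j}(X_K)$ for all $i$ and $j$, the Hodge--de Rham spectral
sequence of $X_k$ degenerates, and the crystalline cohomology of $X_k$ is
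torsion free.
\end{introtheo}

\begin{introcor}
\label{cor:k3n}
If $X_K$ is of $K3^{[n]}$ type and $p>2\max(n,e)+1$, the conclusions of the
three theorems hold for every smooth proper model $X$ of $X_K$.
\end{introcor}

\noindent
We do not solve the problem for arbitrary $e$. In that generality, the
theorems reduce it to the two conditions on $H^1_\dR(X_k)$ and
$H^2_\dR(X_k)$ stated above, and we do not know whether these can fail for
large $p$.

\bigskip

The text is organized in the following way. Section \ref{sec:alg} contains
the linear algebra, notably a lemma on pairs of self-dual lattices over
$W[[u]]$. Section \ref{sec:coh} gathers what we need from Breuil--Kisin
cohomology. The bounds on $e$ enter only there, through the equality of the
\'etale and de Rham Betti numbers modulo $p$ in degrees $r$ with $er<p-1$,
due to Caruso \cite{caruso} and, for formal schemes, to Li--Liu
\cite{li-liu}.

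Theorem \ref{th:sympl} is proved in Section \ref{sec:sympl}, by carrying
relation (\ref{eq:fujiki}) over to integral de Rham cohomology. In Section
\ref{sec:def}, we deform $X_k$ together with its symplectic form. The
tangent space of this problem lies in de Rham cohomology, so we can bound it
without knowing the Hodge numbers. A count of dimensions then gives Theorem
\ref{th:def}. Section \ref{sec:hodge} deduces Theorem \ref{th:hodge}.

\section{Linear algebra over $W[[u]]$}
\label{sec:alg}

\subsection{Breuil--Kisin modules}

Put $\frS=W[[u]]$. This is a regular local ring of dimension $2$, and
$\frS/E=\O_K$. Let $\phi$ be the finite flat endomorphism of $\frS$ which
extends the Frobenius of $W$ and sends $u$ to $u^p$. Choose a compatible
system $\pi^\flat$ of $p$-power roots of $\pi$, and let $G_\infty\subset
G_K$ be its stabilizer. We map $\frS$ to $W(C^\flat)$ by
$u\mapsto[\pi^\flat]$.

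By a \emph{Breuil--Kisin module} we mean a finite free $\frS$-module $M$
with an isomorphism $A:(\phi^*M)[1/E]\to M[1/E]$. These objects admit tensor
products and duals. We denote by $\frS\{-1\}$ the one of rank $1$ on which
$A$ is multiplication by $pE(u)/E(0)$, and by $\frS\{-r\}$ its $r$-th tensor
power. We use the following result (\cite{kisin}, Proposition 2.1.12).

\begin{theo}[Kisin]
\label{th:kisin}
The functor $M\mapsto (M\otimes_\frS W(C^\flat))^{\phi=1}$ is a fully
faithful tensor functor from Breuil--Kisin modules to
$\Z_p$-representations of $G_\infty$. It sends $\frS\{-1\}$ to $\Z_p(-1)$.
\end{theo}

\subsection{A lemma on self-dual lattices}

We need two consequences of the Auslander--Buchsbaum formula. First, a
finitely generated reflexive $\frS$-module is free. Second, if $L_1\subset
L_2$ are finite free $\frS$-modules with $EL_2\subset L_1$, then $L_2/L_1$
is a free $\O_K$-module.

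The next lemma is a variant over $\frS$ of the classical description of
neighbouring unimodular lattices.

\begin{lemma}
\label{lem:lattice}
Let $M$ and $M'$ be free $\frS$-modules of the same finite rank, with
perfect symmetric bilinear forms $q$ and $q'$. Let $A:M'\to M$ and $V:M\to
M'$ be linear maps such that
$$A\circ V=E^2 \qquad\text{and}\qquad q(Ax,Ay)=\varepsilon E^2\,q'(x,y)$$
for some $\varepsilon\in\frS^\times$. Suppose that the image of $V$ in
$M'/EM'$ has rank $1$ over $\O_K$. Then this image is a direct summand,
and it is isotropic for $q'$.
\end{lemma}

\begin{proof}
Isotropy follows from the identity $q'(Vx,Vy)=\varepsilon^{-1}E^2q(x,y)$.

Inside $M[1/E]$, consider $L=M$ and $L'=E^{-1}A(M')$. Both lattices are
self-dual for $q$. We have $EL'\subset L$, and $EL\subset L'$ because
$Ex=E^{-1}AVx$. The isomorphism $E^{-2}A:M'\to E^{-1}L'$ sends $Vx$ to $x$.
So we must show that the image of $L$ in $E^{-1}L'/L'$ is a direct summand.

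Put $N=L\cap L'$. It is the dual of $L+L'$, so it is free, and $N^\vee$ is
the double dual of $L+L'$. From $E(L+L')\subset N$ we get $EN^\vee\subset
N$. Hence $Q=N^\vee/N$ is a free $\O_K$-module. Dualizing the sequence $0\to
N\to N^\vee\to Q\to 0$ gives
$$Q\simeq \Ext^1_\frS(Q,\frS)=\Hom_{\O_K}(Q,E^{-1}\frS/\frS).$$
In other words, $Eq$ induces a perfect symmetric form on $Q$ with values in
$\O_K$.

The submodules $L/N$ and $L'/N$ of $Q$ are direct summands, because
$N^\vee/L$ and $N^\vee/L'$ are free over $\O_K$. Each is its own orthogonal,
and their intersection is zero. By hypothesis, $L/N$ has rank $1$. So $Q$
has rank $2$ and $L'/N$ has rank $1$.

Let $v$ generate $L/N$. As $p$ is odd, there is a basis $(v,w)$ of $Q$ with
$w$ isotropic and $\langle v,w\rangle=1$. Write a generator of $L'/N$ as
$\lambda v+\mu w$. Isotropy gives $2\lambda\mu=0$, and $\mu\neq 0$ because
the two lines are distinct. Thus $\lambda=0$, and $\mu$ is a unit because
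$L'/N$ is a direct summand. It follows that $L+L'=N^\vee$.

The cokernel of $L\to E^{-1}L'/L'$ is therefore $E^{-1}L'/N^\vee$. It is free
over $\O_K$, which proves the lemma.
\end{proof}

\section{Breuil--Kisin cohomology}
\label{sec:coh}

In this section, $Y$ is any smooth proper $p$-adic formal scheme over
$\O_K$. When $Y$ is the completion of a smooth proper scheme, we identify
their coherent and de Rham cohomology groups, and the \'etale cohomology
groups of their geometric generic fibres.

\subsection{Reminders}
\label{sec:reminders}

Let $\calC^\bullet$ be a complex of sheaves of $\frS$-modules without
$E$-torsion. One sets
$$(\eta\,\calC)^j=\{x\in E^j\calC^j \ :\ dx\in E^{j+1}\calC^{j+1}\}.$$
This construction induces a functor $L\eta$ on the derived category. The
maps $x\mapsto E^{-j}x$ define a quasi-isomorphism
\begin{equation}
\label{eq:bockstein}
\eta\,\calC/E \longrightarrow \mathcal H^\bullet(\calC/E),
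\end{equation}
where the target carries the Bockstein differential. It is compatible with
products (see \cite{bms}, \S 6).

Let $\Delta$ be the prismatic complex of $Y$ relative to $(\frS,(E))$. We
write $R\Gamma_\frS(Y)=R\Gamma(Y,\Delta)$, with cohomology groups
$H^i_\frS(Y)$. We use the following properties (\cite{bs}, Theorems 1.8 and
15.3 and Corollary 15.4; see also \cite{bms}, \S 14).
\begin{enumerate}
\item[(a)] The complex $\mathcal H^\bullet(\Delta/E)$ with its Bockstein
differential is the de Rham complex $\Omega^\bullet_{Y/\O_K}$.

\item[(b)] The linearized Frobenius factors as
$\phi^*\Delta\simeq L\eta\,\Delta\to\Delta$. In particular, the induced map
$A:\phi^*H^i_\frS(Y)\to H^i_\frS(Y)$ is bijective after inverting $E$.

\item[(c)] The complex $R\Gamma_\frS(Y)$ is perfect. By (a), (b) and
(\ref{eq:bockstein}), there is a multiplicative isomorphism
$$\phi^*R\Gamma_\frS(Y)\otimes^L_\frS\O_K\simeq R\Gamma_\dR(Y/\O_K).$$

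\item[(d)] There is an isomorphism
$$R\Gamma_\frS(Y)\otimes^L_\frS W(C^\flat)\simeq
R\Gamma_\et(Y_C,\Z_p)\otimes^L_{\Z_p}W(C^\flat),$$
compatible with products, with $\phi$ and with $G_\infty$.
\end{enumerate}

\subsection{The operator $V$}

The aim here is to produce classes in $\phi^*H^2_\frS(Y)$ whose images in
de Rham cohomology are represented by global $2$-forms without denominators.
The operator $V$ is that of \cite{bms}, Lemma 6.9.

\begin{prop}
\label{prop:V}
Put $M=H^2_\frS(Y)$, and let
$$\Theta: M\longrightarrow H^2(Y,\Delta/E)\longrightarrow H^0(Y,\Omega^2_{Y/\O_K})$$
be the edge map given by (a). There is a linear map $V:M\to\phi^*M$ with
$A\circ V=E^2$ and with the following property. For each $m\in M$, the form
$\Theta(m)$ is closed, and its class in $H^2_\dR(Y/\O_K)$ is the image of
$V(m)$.
\end{prop}

\begin{proof}
Both $\Delta$ and $\Delta/E$ have their cohomology in degrees $\geq 0$. So
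$\mathcal H^0(\Delta)$ has no $E$-torsion, and $\Delta$ is represented by a
complex $\calC^\bullet$ without $E$-torsion placed in degrees $\geq 0$.
Multiplication by $E^2$ maps
$$\tau_{\leq 2}\,\calC=[\,\calC^0\to\calC^1\to\ker(d:\calC^2\to\calC^3)\,]$$
into $\eta\,\calC$. We have $H^2(Y,\tau_{\leq2}\,\calC)=M$ and, by (b),
$H^2(Y,\eta\,\calC)=\phi^*M$. This defines $V$, and $A\circ V=E^2$ by
construction.

Now compose $E^2:\tau_{\leq2}\,\calC\to\eta\,\calC$ with the map
$\eta\,\calC\to\Omega^\bullet_{Y/\O_K}$ of (\ref{eq:bockstein}). In degree
$j$, the composite is multiplication by $E^{2-j}$ followed by reduction
modulo $E$. It is therefore zero in degrees $0$ and $1$. In degree $2$, it is
the natural map from cocycles to $\mathcal H^2(\calC/E)=\Omega^2$. So the
composite factors through the sheaf of closed $2$-forms placed in degree
$2$, and the map it induces from $M$ to the global sections of this sheaf is
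$\Theta$.
\end{proof}

\subsection{The case of small ramification}

\begin{theo}[Caruso, Li--Liu]
\label{th:small}
If $er<p-1$, then
$$\dim_k H^r_\dR(Y_k)=\dim_{\F_p}H^r_\et(Y_C,\F_p).$$
\end{theo}

For schemes, this is a consequence of the comparison theorem of
\cite{caruso}. The case $r=1$ is closely related to Raynaud's work
\cite{raynaud} on the Picard scheme. For formal schemes, it is proved in
\cite{li-liu} that $H^i(R\Gamma_\frS(Y)/p)$ has no $u$-torsion when
$e(i-1)<p-1$. Applied to $i=r$ and $i=r+1$, this shows that $H^r$ has the
same dimension at the closed point and at the generic point of $k[[u]]$. By
(c) and (d), these two dimensions are the two sides of the formula.

\section{Reduction of the symplectic form}
\label{sec:sympl}

From now on, $X$ is a smooth proper $\O_K$-scheme with hyperk\"ahler
generic fibre of dimension $2n$, and $p$ is admissible. The special fibre
$X_k$ is smooth and connected.

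The goal of this section is Theorem \ref{th:sympl}. Since $X_{\bar K}$ is
simply connected, $H^1_\et(X_{\bar K},\F_p)=0$. If $e<p-1$, Theorem
\ref{th:small} then gives $H^1_\dR(X_k)=0$. So it is enough to prove the
second assertion. \emph{In this section, $e$ is arbitrary and we assume that
$H^1_\dR(X_k)=0$.}

\subsection{The Beauville--Bogomolov form over $\frS$}

\begin{lemma}
\label{lem:free}
The $\frS$-modules $M=H^2_\frS(X)$ and $H^{4n}_\frS(X)$ are free, of ranks
$b$ and $1$.
\end{lemma}

\begin{proof}
Their generic ranks are $b$ and $1$ by (d). Represent $R\Gamma_\frS(X)$ by a
minimal complex $P^\bullet$ of finite free modules. By (c), the rank of $P^i$
is $\dim_kH^i_\dR(X_k)$.

Thus $P^1=0$, and $M$ is the kernel of $P^2\to P^3$. It is reflexive, hence
free. Moreover, $P^{4n}$ has rank $1$ and $P^i=0$ for $i>4n$. So
$H^{4n}_\frS(X)$ is a quotient of $\frS$ of generic rank $1$, and it is
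free as well.
\end{proof}

\begin{prop}
\label{prop:q}
There exist a perfect symmetric form $q$ on $M$, a unit $\varepsilon$ of
$\frS$ and a generator $\theta$ of $H^{4n}_\frS(X)$ such that
$$q(Ax,Ay)=\varepsilon E^2\,(\phi^*q)(x,y)
\qquad\text{and}\qquad
m_1\cdots m_{2n}=\Big(\sum_P\prod_{\{i,j\}\in P}q(m_i,m_j)\Big)\,\theta$$
for all $x,y\in\phi^*M$ and all $m_1,\ldots,m_{2n}\in M$.
\end{prop}

\begin{proof}
Put $T=H^2_\et(X_{\bar K},\Z_p)$. As $p$ is admissible, the
Beauville--Bogomolov form is a perfect form $q$ on $T$.

We first check that $q:T\otimes T\to\Z_p(-2)$ is Galois equivariant. Let
$g\in G_K$, and let $\chi$ be the cyclotomic character. The group
$H^{4n}_\et(X_{\bar K},\Z_p)$ is $\Z_p(-2n)$. So (\ref{eq:fujiki}) shows that
the quadratic polynomials $q(g\alpha,g\alpha)$ and
$\chi(g)^{-2}q(\alpha,\alpha)$ have the same $n$-th power. They therefore
differ by a constant factor. The class $h$ of an ample line bundle on $X_K$
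satisfies $gh=\chi(g)^{-1}h$ and $q(h,h)\neq 0$, so this factor is $1$.

By Lemma \ref{lem:free} and (b), $M$ and $H^{4n}_\frS(X)$ are Breuil--Kisin
modules. By (d), the functor of Theorem \ref{th:kisin} sends them to $T$ and
$\Z_p(-2n)$, compatibly with the cup product. Full faithfulness now gives an
isomorphism $M\simeq M^\vee\otimes\frS\{-2\}$ inducing $q$ on $T$, and an
isomorphism $H^{4n}_\frS(X)\simeq\frS\{-2n\}$ inducing the trace. The first
one is the required perfect form, and its compatibility with $A$ is the first
formula.

The symmetry of $q$ and relation (\ref{eq:fujiki}) are equalities between
morphisms, so they carry over from $T$ to $M$ by faithfulness. Finally, $c$
is a unit, and we absorb it in $\theta$.
\end{proof}

\subsection{The proof}

Put $D=\phi^*M/E\,\phi^*M$, and let $\bar q$ be the perfect form on $D$
induced by $\phi^*q$. By (c), $D$ is a submodule of $H^2_\dR(X/\O_K)$. Also
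by (c), $H^{4n}_\dR(X/\O_K)$ is the free $\O_K$-module generated by the image
$\bar\theta$ of $\phi^*\theta$. For $x_1,\ldots,x_{2n}\in D$, Proposition
\ref{prop:q} gives
\begin{equation}
\label{eq:fujikidr}
x_1\cdots x_{2n}=\Big(\sum_P\prod_{\{i,j\}\in P}\bar q(x_i,x_j)\Big)\,\bar\theta .
\end{equation}

\begin{lemma}
\label{lem:primitive}
There exist a closed form $\sigma\in H^0(X,\Omega^2_{X/\O_K})$ whose class
$[\sigma]$ lies in $D$, and an element $y\in D$, such that $\bar
q([\sigma],[\sigma])=0$ and $\bar q([\sigma],y)=1$.
\end{lemma}

\begin{proof}
Let us show that $\Theta\neq 0$. The module $M/EM$ has rank $b$ and embeds
in $H^2(X,\Delta/E)$. By (a), the kernel of the edge map
$H^2(X,\Delta/E)\to H^0(X,\Omega^2)$ has rank at most
$h^{1,1}(X_K)+h^{0,2}(X_K)=b-1$. So it cannot contain $M/EM$.

The module $H^0(X,\Omega^2)$ is free of rank $1$, and it embeds in de Rham
cohomology because it does so over $K$. By Proposition \ref{prop:V}, the
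image of $V$ in $D$ therefore has rank $1$, and it consists of classes of
closed forms on $X$. We apply Lemma \ref{lem:lattice} with $M'=\phi^*M$ and
$q'=\phi^*q$. It shows that this image is an isotropic direct summand of $D$.
Choose $\sigma$ whose class generates it. As $\bar q$ is perfect, a suitable
$y$ exists.
\end{proof}

In local coordinates, $\sigma$ is an alternating matrix of size $2n$. Its
Pfaffian defines a section $\Pf(\sigma)$ of $\Omega^{2n}_{X/\O_K}$ with
$\sigma^n=n!\,\Pf(\sigma)$. The form $\sigma$ is nondegenerate exactly where
$\Pf(\sigma)$ does not vanish.

\begin{prop}
\label{prop:sympl}
The form $\sigma$ is nondegenerate on $X$. Moreover, the natural map
$H^2_\dR(X_k)\to H^2(X_k,\O)$ is nonzero.
\end{prop}

\begin{proof}
Apply (\ref{eq:fujikidr}) to $n$ copies of $[\sigma]$ and $n$ copies of $y$.
Since $[\sigma]$ is isotropic, only the $n!$ partitions which pair each
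$[\sigma]$ with a $y$ contribute. Hence $[\sigma]^ny^n=n!\,\bar\theta$. As
$H^{4n}_\dR(X/\O_K)$ is torsion free, we obtain
\begin{equation}
\label{eq:pf}
[\Pf(\sigma)]\cdot y^n=\bar\theta .
\end{equation}

The restriction of $\sigma$ to $X_K$ is nonzero, hence symplectic. So the
divisor of $\Pf(\sigma)$ is $a\,X_k$ for some integer $a\geq 0$, and
$\Pf(\sigma)=\pi^a\omega$ for a nowhere vanishing $2n$-form $\omega$ on $X$.
The form $\omega$ is closed, being of top degree. By (\ref{eq:pf}), $\pi^a$
divides the generator $\bar\theta$. Hence $a=0$, which is the first
assertion.

For the second, suppose that the reduction of $y$ maps to zero in
$H^2(X_k,\O)$. It then lies in the first step of the Hodge filtration. The
left side of (\ref{eq:pf}), reduced modulo $\pi$, lies in step $3n$ of this
filtration, which is zero because $3n>\dim X_k$. But $\bar\theta$ reduces to
a generator of $H^{4n}_\dR(X_k)$, a contradiction.
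\end{proof}

In particular, $\sigma$ is not divisible by $\pi$, so it generates
$H^0(X,\Omega^2_{X/\O_K})$. Theorem \ref{th:sympl} is proved.

\section{Computation of the deformation rings}
\label{sec:def}

The goal of this section is Theorem \ref{th:def}. The group
$H^2_\et(X_{\bar K},\Z_p)$ is torsion free, since $X_{\bar K}$ is simply
connected. If $H^3_\et(X_{\bar K},\Z_p)$ is also torsion free, then
$H^2_\et(X_{\bar K},\F_p)$ has dimension $b$. If in addition $2e<p-1$,
Theorem \ref{th:small} gives $\dim_kH^2_\dR(X_k)=b$. So it is again enough to
prove the second assertion. \emph{From now on, $e$ is arbitrary and we assume
that $\dim_kH^2_\dR(X_k)=b$.}

\subsection{The tangent space}

\begin{lemma}
\label{lem:h1}
We have $H^1_\dR(X_k)=0$ and $H^1(X_k,\O)=0$, and $X_k$ has no nonzero closed
global $1$-form.
\end{lemma}

\begin{proof}
Let $P^\bullet$ be a minimal complex of finite free $\O_K$-modules
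representing $R\Gamma_\dR(X/\O_K)$. In degrees $i=0$ and $i=2$, the rank of
$P^i$ equals that of $H^i(P^\bullet)$. So the differentials $P^0\to P^1$ and
$P^1\to P^2$ vanish. The rank of $P^1$ is then the first Betti number of
$X_K$, which is $0$. Thus $H^1_\dR(X_k)=0$.

The closed global $1$-forms embed in $H^1_\dR(X_k)$. The conjugate spectral
sequence embeds the Frobenius twist of $H^1(X_k,\O)$ in the same group. Hence
both vanish.
\end{proof}

The results of Section \ref{sec:sympl} therefore apply. Let $\sigma_k$ be
the symplectic form on $X_k$ obtained there. For an artinian local
$W$-algebra $B$ with residue field $k$, let $F(B)$ be the set of isomorphism
classes of pairs $(X_B,\sigma_B)$, where $X_B$ is a deformation of $X_k$ over
$B$ and $\sigma_B$ is a \emph{closed} relative $2$-form lifting $\sigma_k$.

In characteristic $0$, the role of the truncated de Rham complex in this
deformation problem is well known (see Kaledin--Verbitsky \cite{kv}). To
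first order, the description holds in any characteristic.

\begin{prop}
\label{prop:tangent}
The functor $F$ is pro-represented by a quotient $R$ of
$W[[t_1,\ldots,t_{b-1}]]$.
\end{prop}

\begin{proof}
Let $\calT$ be the tangent sheaf of $X_k$, and $Z\Omega^2$ the sheaf of
closed $2$-forms. The map $v\mapsto\iota_v\sigma_k$ is an isomorphism
$\calT\simeq\Omega^1$. As $\sigma_k$ is closed, its Lie derivative along $v$
is $L_v\sigma_k=d(\iota_v\sigma_k)$.

An infinitesimal automorphism of $(X_k,\sigma_k)$ is a global vector field
$v$ with $L_v\sigma_k=0$. It corresponds to a closed $1$-form, so it is zero
by Lemma \ref{lem:h1}. By induction on the length of $B$, no deformation of
the pair has a nontrivial automorphism.

Let $B'\to B\leftarrow B''$ be maps of artinian algebras, one of them
surjective. Deformations of $X_k$ over $B'$ and $B''$, identified over $B$,
glue to a deformation over $B'\times_BB''$. Compatible closed forms glue as
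well. As there are no automorphisms, we get
$F(B'\times_BB'')=F(B')\times_{F(B)}F(B'')$. By Schlessinger's criterion
\cite{schlessinger}, it remains to show that the tangent space of $F$ has
dimension at most $b-1$.

Fix an affine open cover $(U_i)$ of $X_k$. A first-order deformation of the
pair is given by a cocycle $(v_{ij})$ of vector fields and by closed forms
$\omega_i$ on $U_i$ with $\omega_j-\omega_i=L_{v_{ij}}\sigma_k$. A change of
local trivializations modifies these data by a coboundary. So the tangent
space is
$$H^1\big(X_k,[\calT\to Z\Omega^2]\big)\simeq
H^1\big(X_k,[\Omega^1\xrightarrow{\,d\,}Z\Omega^2]\big)=H^2(X_k,\Omega^{\geq1}),$$
where the two-term complexes are placed in degrees $0$ and $1$. We have an
exact sequence
$$H^1(X_k,\O)\to H^2(X_k,\Omega^{\geq1})\to H^2_\dR(X_k)\to H^2(X_k,\O).$$
The first group is zero by Lemma \ref{lem:h1}, and the last map is nonzero by
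Proposition \ref{prop:sympl}. Hence $\dim_kH^2(X_k,\Omega^{\geq1})\leq b-1$.
\end{proof}

\subsection{Passage to the generic fibre}

We now bound the size of $R$ from below, by means of deformations in
characteristic $0$. The way of passing from integral deformations to
deformations of the generic fibre is borrowed from the theory of Galois
deformation rings (see \cite{kisin-moduli}, \S 2.3).

By Bogomolov's theorem \cite{bogomolov}, $X_K$ has a universal formal
deformation whose base is formally smooth of dimension $h^{1,1}=b-2$ over
$K$. Over an artinian $K$-algebra, the relative $2$-forms on a deformation
are closed, and they form a free module of rank $1$ which commutes with base
change (\cite{deligne-deg}, Th\'eor\`eme 5.5). So the deformations of the
pair $(X_K,\sigma)$ are pro-represented by $K[[s_1,\ldots,s_{b-1}]]$.

The pair $(X,\sigma)$ defines a map $x:R\to\O_K$. Put $R_K=R\otimes_WK$, and
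let $\mathfrak n$ be the kernel of the $K$-algebra map $R_K\to K$ induced by
$x$.

\begin{prop}
\label{prop:dim}
The local ring of $R_K$ at $\mathfrak n$ has dimension at least $b-1$.
\end{prop}

\begin{proof}
Fix $N\geq2$ and put $B=K[s_1,\ldots,s_{b-1}]/(s_1,\ldots,s_{b-1})^N$, with
maximal ideal $\m_B$. Let $(X_B,\sigma_B)$ be the restriction to $B$ of the
universal deformation of $(X_K,\sigma)$. It is enough to construct a
surjection $R_K/\mathfrak n^N\to B$ for every $N$, since the proposition then
follows by comparing Hilbert--Samuel functions.

\medskip

Put $B^+=\O_K\oplus\m_B\subset B$, and let $j:X_K\to X$ be the inclusion. We
endow the topological space of $X$ with the sheaf of rings
$$\O_{X^+}=\O_X\times_{j_*\O_{X_K}}j_*\O_{X_B}.$$
If $U\subset X$ is an affine open subset, the deformation $X_B$ is trivial
over the smooth affine scheme $U_K$. Hence
$\O_{X^+}|_U\simeq\O_U\otimes_{\O_K}B^+$. So $X^+$ is a smooth $B^+$-scheme
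of finite presentation, whose base changes to $\O_K$ and to $B$ are $X$ and
$X_B$. The same local description shows that $\sigma$ and $\sigma_B$ glue to
a closed relative $2$-form $\sigma^+$ on $X^+$.

As $\m_B$ is nilpotent, $B^+$ is the filtered union of its finite
$\O_K$-subalgebras. These are complete local rings with residue field $k$.
The pair $(X^+,\sigma^+)$, together with its identification with $(X,\sigma)$
over $\O_K$, descends to a smooth pair $(X^0,\sigma^0)$ over one of them, say
$B^0$. The scheme $X^0$ is proper, as it is a nilpotent thickening of $X$.
We obtain a classifying map $\rho:R\to B^0$ which lifts $x$, and from it a map
of $K$-algebras
$$\rho_K:R_K/\mathfrak n^N\longrightarrow B.$$

\medskip

Suppose that $\rho_K$ is not surjective. Then it is not surjective on
cotangent spaces. So there is a surjection of $K$-algebras $\tau:B\to
K[\epsilon]/\epsilon^2$ such that $\tau\circ\rho_K$ kills $\mathfrak n$. For
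$l$ large, $\tau(B^0)$ is contained in $B^1=\O_K\oplus\pi^{-l}\O_K\,\epsilon$,
and $\tau\circ\rho$ is the composite of $x$ with the inclusion $\O_K\subset
B^1$.

The base changes of $(X^0,\sigma^0)$ and of $(X,\sigma)$ to $B^1$ thus have
the same classifying map. So their formal completions are uniquely isomorphic
as deformations, and this isomorphism is the identity modulo $\epsilon$. It
is algebraic by Grothendieck's existence theorem. After inverting $p$, we find
that the first-order deformation $\tau^*(X_B,\sigma_B)$ is trivial. Since
$\tau$ is a nonzero tangent vector to the base of the universal deformation,
this is a contradiction.
\end{proof}

\subsection{End of the proof}

The ring $W[[t_1,\ldots,t_{b-1}]]\otimes_WK$ is a domain of dimension $b-1$,
so its proper quotients have smaller dimension. Propositions
\ref{prop:tangent} and \ref{prop:dim} therefore give
$$R\simeq W[[t_1,\ldots,t_{b-1}]].$$
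In particular, $X_k$ lifts to $W/p^2$.

By the theorem of Deligne--Illusie \cite{di}, the Hodge--de Rham spectral
sequence of $X_k$ then satisfies $E_1^{i,j}=E_\infty^{i,j}$ for $i+j<p$. As
$p\geq 3$, we get
$$\sum_{i+j=1}h^{i,j}(X_k)=0
\qquad\text{and}\qquad
\sum_{i+j=2}h^{i,j}(X_k)=b.$$
By semicontinuity, $h^{i,j}(X_k)\geq h^{i,j}(X_K)$ for all $i$ and $j$. So
equality holds for $i+j\leq2$.

Since $\calT\simeq\Omega^1$, it follows that $H^0(X_k,\calT)=0$ and that
$H^1(X_k,\calT)$ has dimension $b-2$. Hence the deformation functor of $X_k$
is pro-represented by a quotient $R_0$ of $W[[t_1,\ldots,t_{b-2}]]$. The
proof of Proposition \ref{prop:dim}, with the forms omitted and $b-2$ in
place of $b-1$, shows that $R_0\otimes_WK$ has dimension at least $b-2$. We
conclude as above that $R_0=W[[t_1,\ldots,t_{b-2}]]$. This proves Theorem
\ref{th:def}.

\bigskip

\noindent
{\it Remark.} Conversely, if $X_k$ and $X_K$ have the same Hodge numbers in
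total degree $2$, then $\dim_kH^2_\dR(X_k)\leq b$, and equality holds by
semicontinuity. So for admissible $p$ and any $e$, the condition
$\dim_kH^2_\dR(X_k)=b$ is necessary and sufficient for the conclusions of
Theorem \ref{th:def}.

\section{Computation of the Hodge numbers}
\label{sec:hodge}

We keep the hypotheses of Section \ref{sec:def}. We also assume that
$p>2n+1$ and that $H^*_\et(X_{\bar K},\Z_p)$ is torsion free, and we write
$b_i$ for the Betti numbers of $X_K$.

\subsection{An unramified lift}

Let $\mathcal X\to\mathrm{Spf}\,R_0$ be the universal deformation of $X_k$.
The completion of $X$ is its fibre at an $\O_K$-point. Let $Y$ be its fibre
at the $W$-point $t_1=\cdots=t_{b-2}=0$.

\begin{lemma}
\label{lem:lift}
For every $i$, we have $\dim_{\F_p}H^i_\et(Y_C,\F_p)=b_i$.
\end{lemma}

\begin{proof}
Passing to rigid generic fibres, we obtain a smooth proper morphism $f$ whose
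base is the open unit polydisc over $W[1/p]$. For a smooth proper morphism of
analytic adic spaces over $\Q_p$, the sheaves $R^if_*\F_p$ are local systems
(\cite{sw}, Theorem 10.5.1). Their stalks are the cohomology groups of the
geometric fibres (\cite{huber}, Proposition 2.6.1). The polydisc is
connected, so $H^i_\et(Y_C,\F_p)$ and $H^i_\et(X_{\bar K},\F_p)$ have the
same dimension. The latter dimension is $b_i$, because there is no torsion.
\end{proof}

\subsection{The proof}

We apply Theorem \ref{th:small} to $Y$, whose base has ramification index
$1$. For $i\leq 2n$ we have $i<p-1$, so Lemma \ref{lem:lift} gives
$$\dim_kH^i_\dR(X_k)=b_i.$$
By Poincar\'e duality, this holds for every $i$. The $i$-th crystalline
cohomology group of $X_k$ has rank $b_i$ over $W$, so the universal
coefficient sequence shows that all these groups are torsion free.

The variety $X_k$ lifts to $W/p^2$ and has dimension $2n<p$. So its Hodge--de
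Rham spectral sequence degenerates \cite{di}, and for every $r$ we have
$$\sum_{i+j=r}h^{i,j}(X_k)=b_r=\sum_{i+j=r}h^{i,j}(X_K).$$
By semicontinuity, the equality holds term by term. This proves Theorem
\ref{th:hodge}.

\medskip

Finally, let $X_K$ be of $K3^{[n]}$ type. Then $c=1$, and the discriminant of
$q$ is $\pm2(n-1)$ for $n\geq2$ and $-1$ for $n=1$. So every prime $p>2n+1$ is
admissible. The integral cohomology is torsion free by a theorem of Markman
\cite{markman}. If moreover $p>2e+1$, the hypotheses of all three theorems
are satisfied, and Corollary \ref{cor:k3n} follows.

\begin{thebibliography}{BMS18}

\bibitem[Bea83]{beauville}
A.~Beauville, \emph{Vari\'et\'es k\"ahleriennes dont la premi\`ere classe de
Chern est nulle}, J. Differential Geom. \textbf{18} (1983).

\bibitem[BMS18]{bms}
B.~Bhatt, M.~Morrow and P.~Scholze, \emph{Integral $p$-adic Hodge theory},
Publ. Math. IH\'ES \textbf{128} (2018).

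\bibitem[Bog78]{bogomolov}
F.~Bogomolov, \emph{Hamiltonian K\"ahlerian manifolds}, Dokl. Akad. Nauk SSSR
\textbf{243} (1978).

\bibitem[BS22]{bs}
B.~Bhatt and P.~Scholze, \emph{Prisms and prismatic cohomology}, Ann. of
Math. \textbf{196} (2022).

\bibitem[BT24]{bt}
L.~Brantner and L.~Taelman, \emph{Deformations and lifts of Calabi--Yau
varieties in characteristic $p$}, preprint (2024).

\bibitem[Car08]{caruso}
X.~Caruso, \emph{Conjecture de l'inertie mod\'er\'ee de Serre}, Invent. Math.
\textbf{171} (2008).

\bibitem[Cha13]{charles}
F.~Charles, \emph{The Tate conjecture for $K3$ surfaces over finite fields},
Invent. Math. \textbf{194} (2013).

\bibitem[Del68]{deligne-deg}
P.~Deligne, \emph{Th\'eor\`eme de Lefschetz et crit\`eres de
d\'eg\'en\'erescence de suites spectrales}, Publ. Math. IH\'ES \textbf{35}
(1968).

\bibitem[Del81]{deligne-k3}
P.~Deligne, \emph{Rel\`evement des surfaces $K3$ en caract\'eristique nulle},
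in Surfaces alg\'ebriques, Lecture Notes in Math. \textbf{868} (1981).

\bibitem[DI87]{di}
P.~Deligne and L.~Illusie, \emph{Rel\`evements modulo $p^2$ et
d\'ecomposition du complexe de de Rham}, Invent. Math. \textbf{89} (1987).

\bibitem[ESB05]{esb}
T.~Ekedahl and N.~Shepherd-Barron, \emph{Tangent lifting of deformations in
mixed characteristic}, J. Algebra \textbf{291} (2005).

\bibitem[FL21]{fu-li}
L.~Fu and Z.~Li, \emph{Supersingular irreducible symplectic varieties}, in
Rationality of varieties, Progr. Math. \textbf{342} (2021).

\bibitem[Fuj87]{fujiki}
A.~Fujiki, \emph{On the de Rham cohomology group of a compact K\"ahler
symplectic manifold}, Adv. Stud. Pure Math. \textbf{10} (1987).

\bibitem[Hub96]{huber}
R.~Huber, \emph{\'Etale cohomology of rigid analytic varieties and adic
spaces}, Vieweg (1996).

\bibitem[Kis06]{kisin}
M.~Kisin, \emph{Crystalline representations and $F$-crystals}, in Algebraic
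geometry and number theory, Progr. Math. \textbf{253} (2006).

\bibitem[Kis09]{kisin-moduli}
M.~Kisin, \emph{Moduli of finite flat group schemes, and modularity}, Ann. of
Math. \textbf{170} (2009).

\bibitem[KV02]{kv}
D.~Kaledin and M.~Verbitsky, \emph{Period map for non-compact holomorphically
symplectic manifolds}, Geom. Funct. Anal. \textbf{12} (2002).

\bibitem[Lan95]{lang}
W.~E.~Lang, \emph{Examples of liftings of surfaces and a problem in de Rham
cohomology}, Compositio Math. \textbf{97} (1995).

\bibitem[LL23]{li-liu}
S.~Li and T.~Liu, \emph{On the $u^\infty$-torsion submodule of prismatic
cohomology}, Compositio Math. \textbf{159} (2023).

\bibitem[Mar07]{markman}
E.~Markman, \emph{Integral generators for the cohomology ring of moduli
spaces of sheaves over Poisson surfaces}, Adv. Math. \textbf{208} (2007).

\bibitem[Rap08]{rapagnetta}
A.~Rapagnetta, \emph{On the Beauville form of the known irreducible
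symplectic varieties}, Math. Ann. \textbf{340} (2008).

\bibitem[Ray79]{raynaud}
M.~Raynaud, \emph{``$p$-torsion'' du sch\'ema de Picard}, Ast\'erisque
\textbf{64} (1979).

\bibitem[Sch68]{schlessinger}
M.~Schlessinger, \emph{Functors of Artin rings}, Trans. Amer. Math. Soc.
\textbf{130} (1968).

\bibitem[SW20]{sw}
P.~Scholze and J.~Weinstein, \emph{Berkeley lectures on $p$-adic geometry},
Ann. of Math. Stud. \textbf{207} (2020).

\bibitem[Yan23]{yang}
Z.~Yang, \emph{On irreducible symplectic varieties of $K3^{[n]}$-type in
positive characteristic}, Adv. Math. (2023).

\end{thebibliography}

\end{document}
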